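\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Chord-arc estimates for branched minimal surfaces\\
of finite index by packing intrinsic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meeks and P\'erez proved scale-invariant weak chord-arc estimates for complete
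minimal surfaces in $\R^3$ with Morse index at most $I$ and total branching
order at most $B$. We give a short proof of these estimates, which compares the
area of an extrinsic ball with that of disjoint intrinsic balls inside it. The
resulting chord-arc constant is smaller than theirs and is linear in $I$ and
$B$. We also give a direct proof of the index inequality on which the estimates
depend. It uses holomorphic deformations of the Gauss map and treats orientable
and non-orientable surfaces together.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected surface with a conformal structure, orientable or
not, and let $f\colon\Sigma\to\R^3$ be a branched minimal surface, that is, a
non-constant, weakly conformal harmonic map. Near a branch point of order $b$,
the induced metric is a smooth positive multiple of $|z|^{2b}|dz|^2$. The sum of
these orders is the total branching order $B(f)$. If $N$ is a local unit normal,
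the second variation of area along a compactly supported normal field $uN$ is
\[
\int_\Sigma |\nabla u|^2-|\nabla N|^2u^2 .
\]
The index $I(f)$ is the supremum of the dimensions of the spaces of such fields
on which this form is negative definite. We may require the fields to vanish
near the branch points, since points have zero capacity.

For $I,B\in\N\cup\{0\}$, write $\cM(I,B)$ for the class of complete $f$ with
$I(f)\leq I$ and $B(f)\leq B$. Meeks and P\'erez~\cite[Proposition~4.1]{MP}
estimated, in terms of $I$ and $B$ alone, the intrinsic size of a component of
the part of such a surface that lies in a ball of $\R^3$. They apply this in
their structure theory for constant mean curvature surfaces of finite
index~\cite{MP2}. Our purpose is to give a simpler proof of their result, which
is stated with an improved constant as Theorem~\ref{main}.

Section~\ref{sec2} derives from one integration by parts the two area estimates
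that we need: a lower bound for intrinsic balls and an upper bound for extrinsic
balls. Both are known.

Section~\ref{sec3} bounds the total multiplicity $S$ of the ends by
$\frac12(3I+2B+3)$. In~\cite{MP} this comes from an inequality that is
described there, without a detailed proof, as a combination of the work of
Chodosh and Maximo~\cite{CM} in weighted $L^2$ spaces with that of
Karpukhin~\cite{K1} on branch points. We prove that inequality in full. The
argument takes place on a closed surface, where the test fields are smooth, so
ends and branch points enter only through the degree of the Gauss map.

Section~\ref{sec4} contains the chord-arc estimates. The distance to the
boundary is bounded as in~\cite{MP}. For the distance between two points, which
takes up most of their proof, Meeks and P\'erez join the boundary curves of the
component by short arcs, count these curves by means of the genus, and control
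their length with the co-area formula. They also need a limit argument for
non-transverse spheres, Schoen's characterization of the catenoid, and a
separate computation on that surface. We replace all of these steps by one
count of disjoint intrinsic balls.

Apart from textbook results, the only theorem used without proof is the
description of surfaces of finite index as surfaces of finite total curvature
(Theorem~\ref{ftc}), which is also the starting point of~\cite{MP}.

\section{Area growth of intrinsic and extrinsic balls}\label{sec2}

We denote by $d_\Sigma$ the intrinsic distance and by $B_\Sigma(x,r)$ its open
balls. Superscripts $T$ and $\perp$ indicate tangential and normal parts. We
call $f$ \emph{flat} if its image lies in a plane.

The next lemma is the usual monotonicity computation, written for a general
radius function $\rho$. Its use with the intrinsic distance goes back to
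Yau~\cite[Section~7]{Yau}; see also~\cite[Proposition~2.4]{MP} and, for the
error term, Florit-Simon~\cite[Lemma~2.1]{FS}.

\begin{lemma}\label{mono}
Let $f\colon\Sigma\to\R^3$ be a branched minimal surface, let $a\in\R^3$, and
let $\rho$ be a proper $1$-Lipschitz function on $\Sigma$ with
$|f-a|\leq\rho$. Put $A(r)=\Area\{\rho<r\}$. Then for $0<s<r$,
\begin{equation}\label{eqmono}
\frac{A(r)}{r^2}-\frac{A(s)}{s^2}
=\int_{\{s\leq\rho<r\}}\frac{\rho-\langle\nabla\rho,(f-a)^T\rangle}{\rho^3}
\;\geq\;0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $w=\frac12|f-a|^2$ satisfies $\nabla w=(f-a)^T$ and $\Delta w=2$.
Hence $\int\varphi=-\frac12\int\langle\nabla\varphi,\nabla w\rangle$ for every
compactly supported Lipschitz function $\varphi$. Branch points cause no
difficulty, because $w$ is smooth in conformal coordinates and the integration
by parts is conformally invariant. For
$\varphi=(\max\{\rho,s\}^{-2}-r^{-2})_+$, the identity reads
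\[
\frac{A(s)}{s^2}-\frac{A(r)}{r^2}+\int_{\{s\leq\rho<r\}}\rho^{-2}
=\int_{\{s\leq\rho<r\}}\rho^{-3}\langle\nabla\rho,\nabla w\rangle .
\]
This is the equality in~\eqref{eqmono}. The sign follows from
$|\nabla\rho|\leq1$ and $|\nabla w|\leq\rho$.
\end{proof}

\begin{proposition}\label{area}
Let $f\colon\Sigma\to\R^3$ be a complete branched minimal surface and let $r>0$.
\begin{enumerate}
\item $\Area B_\Sigma(x,r)\geq\pi r^2$ for every $x\in\Sigma$.
\item If $f$ is proper and $t^{-2}\Area\{|f|<t\}\to\pi S$ as $t\to\infty$, then
$\Area\{|f|<r\}\leq\pi Sr^2$. The inequality is strict unless $f$ is flat.
\end{enumerate}
\end{proposition}

\begin{proof}
For item~1, take $\rho=d_\Sigma(x,\cdot)$ and $a=f(x)$ in Lemma~\ref{mono}, and
let $s\to0$. This proves the claim when $x$ is not a branch point. Otherwise,
let unbranched points $y$ tend to $x$ and use
$B_\Sigma(x,r)\supset B_\Sigma(y,r-d_\Sigma(x,y))$.

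For item~2, take $\rho=|f|$ and $a=0$. Letting the outer radius tend to infinity
gives
\[
\pi S-r^{-2}\Area\{|f|<r\}=\int_{\{|f|\geq r\}}\frac{|f^\perp|^2}{|f|^4}\geq0 .
\]
In case of equality, $\langle f,N\rangle=0$ on the non-empty open set
$\{|f|>r\}$. Differentiating, we find that the shape operator annihilates the
non-zero tangent vector $f$ there. Being traceless, it vanishes on this set, so
$f$ is flat by analyticity.
\end{proof}

\section{Index and multiplicity of the ends}\label{sec3}

The following description of $\cM(I,B)$ is due to Fischer-Colbrie~\cite{FC} and
Ros~\cite[Theorem~17]{Ros} for the finiteness of the total curvature, and to
Osserman~\cite[\S9]{Os} for the conformal structure. As in~\cite{MP}, we use it
with finitely many branch points allowed.

\begin{theorem}\label{ftc}
Every $f\in\cM(I,B)$ has finite total curvature. The surface $\Sigma$ is
conformally a closed surface $\ov\Sigma$ with $e\geq1$ points removed. In a
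conformal coordinate centered at the $j$-th of these points, $\partial_zf$ is
meromorphic with a pole of some order $d_j+1\geq2$.
\end{theorem}

The integer $d_j$ is the multiplicity of the $j$-th end, and we put
$S=\sum_jd_j$. After scaling the coordinate, $|f|\sim|z|^{-d_j}$ and the metric
is asymptotic to $d_j^2|z|^{-2d_j-2}|dz|^2$ as $z\to0$. Therefore $f$ is proper
and $t^{-2}\Area\{|f|<t\}\to\pi S$, so Proposition~\ref{area} applies with this
value of $S$.

Let $M\to\ov\Sigma$ be the oriented double cover. It is a compact Riemann
surface with an antiholomorphic deck involution $\tau$. If $\Sigma$ is
orientable, $M$ has two components, which $\tau$ exchanges. By the Weierstrass
representation, the Gauss map extends to a holomorphic map
$N\colon M\to\esf^2$, for a suitable orientation of $\esf^2$, and
$N\circ\tau=-N$. A function $u$ on $M$ is \emph{odd} if $u\circ\tau=-u$. Normal
fields on $\Sigma$ are the fields $uN$ with $u$ odd. The Gauss--Bonnet theorem
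for the singular metric of $f$, with curvature $K$, gives the Jorge--Meeks
formula~\cite{JM}
\begin{equation}\label{jm}
\deg N=-\frac1{2\pi}\int_\Sigma K=S+e-B(f)-\chi(\ov\Sigma),
\end{equation}
where the degree is summed over the components of $M$.

The next proposition is inequality~(3.1) of~\cite{MP}, with its orientable and
non-orientable cases written as one. The unbranched case is due to Chodosh and
Maximo~\cite{CM}. The test fields below, and the way of counting them, come from
Ros~\cite{Ros}, who obtains them from harmonic $1$-forms; see
also~\cite[Proposition~2.3]{K1}. We regard them instead as Jacobi fields of the
harmonic map $N$, as Karpukhin~\cite[Section~3.2]{K2} does for harmonic spheres
and projective planes. Working with the Gauss map on a closed surface follows
\cite{FC} and Montiel and Ros~\cite{MR}.

\begin{proposition}\label{index}
If $f\in\cM(I,B)$, then $3I(f)+3\geq2\big(S+e-B(f)\big)-\chi(\ov\Sigma)$.
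\end{proposition}

\begin{proof}
Let $\cH$ be the space of holomorphic sections of the line bundle $N^*T\esf^2$,
viewed as maps $X\colon M\to\R^3$ with $X\perp N$. These are the sections that
are locally the velocity at $t=0$ of a family of holomorphic maps $N_t$ with
$N_0=N$. Indeed, if $N$ and $X$ are represented by functions $g$ and $h$ in a
chart of $\esf^2$, one can take $N_t=g+th$.

If $N_t$ is such a family, so is $-N_t\circ\tau$. Thus $X\mapsto X\circ\tau$
preserves $\cH$, which splits into an even part and an odd part $\cH^-$.
Multiplication by $i$ is $X\mapsto\pm N\times X$, and it exchanges the two
parts. The bundle has degree $2\deg N$, so Riemann's inequality on each
component of $M$ and~\eqref{jm} give
\begin{equation}\label{rr}
\dim_\R\cH^-=\dim_\C\cH\geq2\deg N+\tfrac12\chi(M)
=2\big(S+e-B(f)\big)-\chi(\ov\Sigma).
\end{equation}
It remains to show that $\dim_\R\cH^-\leq3I(f)+3$.

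Fix a smooth $\tau$-invariant conformal metric on $M$, and put
$L=\Delta+|\nabla N|^2$ and $Q(u)=-\int_MuLu$. Let $\phi_1,\dots,\phi_k$ be a
basis of the span of the odd eigenfunctions of $-L$ with negative eigenvalue.
The form $Q$ is conformally invariant, and a $\tau$-invariant logarithmic cutoff
at the punctures and branch points changes each $\phi_j$ arbitrarily little in
$H^1(M)$. Hence $k\leq I(f)$. Let $V\subset\cH^-$ consist of those
$X=(X_1,X_2,X_3)$ with $\int_MX_i\phi_j=0$ for all $i,j$. Its codimension is at
most $3I(f)$, so it suffices to prove that every $X\in V$ equals $a\times N$ for
some $a\in\R^3$.

Holomorphic maps into $\esf^2$ are harmonic, that is,
$\Delta N_t+|\nabla N_t|^2N_t=0$. Differentiating at $t=0$, we get
\begin{equation}\label{jacobi}
LX=-2\langle\nabla N,\nabla X\rangle N .
\end{equation}
Since $X\perp N$, this gives $\sum_iQ(X_i)=0$. For $X\in V$ every $Q(X_i)$ is
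non-negative, and it vanishes only if $LX_i=0$. Thus $LX=0$, and
$\langle\nabla N,\nabla X\rangle=0$ by~\eqref{jacobi}.

Suppose that $N$ is not locally constant, and choose a disk $U\subset M$ on
which it is a conformal diffeomorphism onto its image. On $U$ we can write
$X=Y\circ N$, where $Y$ is a holomorphic, hence conformal, vector field on
$N(U)$. Then
\[
0=\langle\nabla N,\nabla X\rangle=\tfrac12|\nabla N|^2\,(\operatorname{div}Y)\circ N .
\]
A conformal field with zero divergence is a Killing field, so $X=a\times N$ on
$U$ for some $a$. If $N$ is locally constant, then so is $X$, and the same
conclusion holds on any disk $U$. Both $X$ and $a\times N$ are holomorphic and
odd, so they agree on all of $M$.
\end{proof}

\begin{corollary}\label{growth}
Let $f\in\cM(I,B)$ and $\wh L=\sqrt{\frac12(3I+2B+3)}$. Then $S\leq\wh L^2$, and
$\Area\{|f|<r\}<\pi\wh L^2r^2$ for all $r>0$.
\end{corollary}

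\begin{proof}
Since $\chi(\ov\Sigma)\leq2\leq2e$, Proposition~\ref{index} gives
$2S\leq3I(f)+2B(f)+3\leq2\wh L^2$. If $f$ is not flat, the area bound follows
from the strict inequality in item~2 of Proposition~\ref{area}. If $f$ is flat,
then $I(f)=0$, so the integer $S$ is at most $B+1<\wh L^2$, and the non-strict
inequality suffices.
\end{proof}

\section{Weak chord-arc estimates for branched minimal surfaces of finite index}
\label{sec4}

Fix $p_0\in\Sigma$ with $f(p_0)=\vec0$. For $R>0$, let $\Omega_R$ be the
component of $\{|f|\leq R\}$ that contains $p_0$. It is compact because $f$ is
proper, and $\partial\Omega_R=\Omega_R\cap\{|f|=R\}$ by the maximum principle.
We write $d_{\Omega_R}$ for the distance measured along paths in $\Omega_R$.

\begin{theorem}\label{main}
Let $f\in\cM(I,B)$ with $f(p_0)=\vec0$, let $R>0$, and put
\[
\wh L=\sqrt{\tfrac12(3I+2B+3)},\qquad
\wh C=8\wh L^3+2\pi\wh L^2-20\wh L-\tfrac\pi2 .
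\]
\begin{enumerate}
\item Every $p\in\Omega_R$ satisfies $d_{\Omega_R}(p,\partial\Omega_R)<\wh LR$.
\item All $p,q\in\Omega_R$ satisfy
\begin{equation}\label{linear}
d_{\Omega_{2R}}(p,q)<(8S-2)R\leq(12I+8B+10)R .
\end{equation}
\item If $f$ is injective and its image is a plane, then $\Omega_R$ has diameter
$2R$. In every other case $8S-2<\wh C$. Hence $d_{\Omega_{2R}}(p,q)<\wh CR$ and
$\Omega_R\subset B_\Sigma(p,\wh CR)$ for all $p,q\in\Omega_R$.
\end{enumerate}
\end{theorem}

Items~1 and~3 contain Proposition~4.1 of~\cite{MP}. Bounding a diameter by
packing intrinsic balls is a standard device; compare Topping~\cite{Top} and
\cite[Proposition~2.7]{MP}. Here we center the balls in $\Omega_R$ but measure
distance in $\Omega_{2R}$, so that they never reach a boundary.

\begin{proof}
By scaling, we may take $R=1$.

\medskip\noindent\emph{Item 1.}
If $d_{\Omega_1}(p,\partial\Omega_1)\geq\wh L$, then
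$B_\Sigma(p,\wh L)\subset\{|f|<1\}$. This ball has area at least $\pi\wh L^2$ by
Proposition~\ref{area}, which contradicts Corollary~\ref{growth}.

\medskip\noindent\emph{Item 2.}
Fix $p\in\Omega_1$ and let $u=d_{\Omega_2}(p,\cdot)$. A path that starts at
$x\in\Omega_1$ and has length less than $2-|f(x)|$ stays in $\{|f|<2\}$, and
hence in $\Omega_2$. Thus
\begin{equation}\label{lip}
u(x)-d_\Sigma(x,y)\leq u(y)\leq u(x)+d_\Sigma(x,y)
\qquad\text{for } y\in B_\Sigma(x,2-|f(x)|).
\end{equation}
As $\Omega_1$ is connected and compact, \eqref{lip} shows that $u$ is finite and
continuous on $\Omega_1$, and that $u(\Omega_1)$ is an interval $[0,D]$.

Put $t_0=u(p_0)$. More than $\frac D2-1$ of the numbers $t_0+j$, with $j$ an odd
integer, lie in $[0,D]$. After discarding $j=\pm1$, we are left with
$n>\frac D2-3$ of them. For each of these, choose $x_j\in\Omega_1$ with
$u(x_j)=t_0+j$. The $n+1$ balls
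\[
B_\Sigma(p_0,2),\qquad B_\Sigma(x_j,1)
\]
lie in $\{|f|<2\}$. They are pairwise disjoint, because by~\eqref{lip} the
function $u$ maps them into the pairwise disjoint intervals $(t_0-2,t_0+2)$ and
$(t_0+j-1,t_0+j+1)$. Proposition~\ref{area} now gives
\[
4\pi+n\pi\leq\Area\{|f|<2\}\leq4\pi S .
\]
Therefore $D<2n+6\leq8S-2$. Together with $S\leq\wh L^2$, this
proves~\eqref{linear}.

\medskip\noindent\emph{Item 3.}
If $f$ is injective onto a plane, then $\Omega_1$ is a flat unit disk. Assume
that this is not so.

We first exclude $I=B=0$. In that case $S=1$ by Corollary~\ref{growth}. Since
$B_\Sigma(p_0,1)\subset\{|f|<1\}$, the two items of Proposition~\ref{area} force
$\Area\{|f|<1\}=\pi$, so $f$ is flat. It is then a local isometry from a
complete surface to a plane, hence a bijection, contrary to our assumption.

Only a comparison of constants is left. Write
$\wh C=8\wh L\big(\wh L^2-\frac52\big)+2\pi\wh L^2-\frac\pi2$. If $(I,B)=(0,1)$,
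then $\wh L^2=\frac52$ and $S\leq2$, so $8S-2\leq14<\frac{9\pi}2=\wh C$.
Otherwise $\wh L^2\geq3$, so
$8\wh L\big(\wh L^2-\frac52\big)\geq\frac43\wh L^3>2\wh L^2$ and
\[
\wh C>(2+2\pi)\wh L^2-\tfrac\pi2>8\wh L^2-2\geq8S-2 .
\]
The last assertions follow from item~2 and $d_\Sigma\leq d_{\Omega_{2R}}$.
\end{proof}

\begin{remark}
The constant $8S-2$ is optimal up to a factor of $4$, and linear growth in $B$
cannot be avoided. Take for $f$ the Chebyshev polynomial
$T_m\colon\C\to\C\subset\R^3$, with $p_0$ one of its zeros. Then $I(f)=0$,
$B(f)=m-1$, $S=m$ and $[-1,1]\subset\Omega_1$. Write $z=\cos(\theta+it)$, where
$\theta\in[0,\pi]$ depends continuously on $z$. Where $\theta=k\pi/m$, we have
$T_m(z)=(-1)^k\cosh(mt)$. A path from $1$ to $-1$ meets these level sets for
$k=0,\dots,m$ in turn, so its image crosses the strip
$\{|\operatorname{Re}w|<1\}$ at least $m$ times. Hence
$d_{\Omega_2}(1,-1)\geq2m=2S$.
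\end{remark}

\end{document}
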